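\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Embedding $\SRA$-free spaces]{A short proof that $\SRA$-free spaces
embed into Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotov proved that a metric space without $k$-point $\SRA(\alpha)$-subspaces
admits a bi-Lipschitz embedding into a Euclidean space, with dimension and
distortion controlled by $k$ and $\alpha$. We give a short self-contained
proof with explicit constants. With respect to the maximum norm, the distortion
of our embedding is at most $36/\alpha$, whatever the value of $k$.

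In place of the original induction and extension theorem we use a sequence of
Lipschitz functions which measure how stable the $\SRA(\alpha)$-subsets are when
one of their points is moved.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $0<\alpha<1$. A subset $Y$ of a metric space $(X,d)$ is an
\emph{$\SRA(\alpha)$-set}, or has \emph{small rough angles}, if
\begin{equation}\label{SRA}
d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}
\end{equation}
for all $x,y,z\in Y$. If no $k$-point subset of $X$ has this property, then $X$
is called \emph{free of $k$-point $\SRA(\alpha)$-subspaces}. It is
\emph{$\SRA(\alpha)$-free} if this is the case for some $k$.
\end{definition}

Inequality \eqref{SRA} appeared in the work of Le Donne, Rajala and Walsberg
on snowflakes \cite{LRW}, and $\SRA(\alpha)$-free spaces were introduced in
\cite{ZSC}; see \cite{DT} for a recent account. Such spaces
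\begin{itemize}
\item are doubling (see \cite[Theorem 6]{LOZ}),
\item contain no bounded unrectifiable self-contracted curves when
$\alpha>\frac12$ (see \cite[Theorem 1]{ZSC}),
\item admit bi-Lipschitz embeddings into Euclidean spaces, with dimension and
distortion depending only on $k$ and $\alpha$ (see \cite[Theorem 1]{Z}).
\end{itemize}
This note gives a simpler proof of the last result, which is due to Zolotov, in
the following explicit form. Throughout, $\|\cdot\|$ is the \emph{maximum} norm
on $\R^n$, and Lipschitz constants refer to this norm.

\begin{theorem}\label{EmbThm}
Let $k\in\N$ and $0<\alpha<1$, and put
$$t=1+\lfloor\log_{1+\alpha}(576/\alpha)\rfloor,\qquad N=k^2t^{tk}.$$
If a metric space $X$ is free of $k$-point $\SRA(\alpha)$-subspaces, then there
is a map $\Phi:X\to\R^N$ such that
\begin{equation}\label{BiLip}
\frac{\alpha}{36}\,d(x,y)\le\|\Phi(x)-\Phi(y)\|\le d(x,y)
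\end{equation}
for all $x,y\in X$. In particular, $X$ embeds into the Euclidean space $\R^N$
with distortion at most $D=36\sqrt N/\alpha$.
\end{theorem}

By \cite{LOZ}, the theorem applies for instance to finite-dimensional Alexandrov
spaces of nonnegative curvature and to Cayley graphs of virtually abelian groups.
In \cite[Theorem 2]{Z} it is used to confirm a conjecture of Eriksson-Bique
\cite{EB} on balls in Alexandrov spaces.

The proof in \cite{Z} is an induction on $k$, with a separate base case, in which
$\alpha$ is halved at each step. A subspace is embedded by the inductive
hypothesis, and that embedding is then extended to $X$. Most of the work goes
into the extension theorem \cite[Theorem 3]{Z}.

We pass to no subspace, extend no map, and keep $\alpha$ fixed. For each $m$ we
consider the largest ball around $x$ all of whose points complete one and the
same $m$-point set to an $\SRA(\alpha)$-set. Its radius is automatically a
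Lipschitz function of $x$, and it vanishes for $m=k-1$. If $\Phi$ contracted a
pair $x,y$ too much, then a lower bound for this radius would pass from each $m$
to the next, which is impossible. The coordinates of $\Phi$ are truncated
distance functions, assembled by the following statement.

\begin{theorem}\label{GlueThm}
Let $m,M\in\N$ and $K\ge1$. Let $X$ be a finite metric space such that
\begin{equation}\label{Pack}
\parbox{0.8\textwidth}{every subset whose nonzero distances all lie in one
interval $[a,96Ka]$, $a>0$, has fewer than $M$ points.}
\end{equation}
Let $r:X\to[0,\infty)$ be $\frac12$-Lipschitz, and for each $p$ with $r(p)>0$ let
$\phi_p:X\to\R^m$ be $1$-Lipschitz. Then there is a $1$-Lipschitz map
$F:X\to\R^{(m+1)M}$ with the following property. If $x\ne y$,
$$d(x,y)\le Kr(x)\quad\text{and}\quad\|F(x)-F(y)\|\le r(x)/6,$$
then there is a point $p$ such that
$$d(x,p),\,d(y,p)\le r(p)/3\quad\text{and}\quad
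\|\phi_p(x)-\phi_p(y)\|\le\|F(x)-F(y)\|.$$
\end{theorem}

Two remarks on the origin of the ideas are in order. First,
Theorem~\ref{GlueThm} is a variant of \cite[Lemma 5]{Z}. Colouring a net in
order to bound the dimension goes back to Assouad \cite{A}, and Seo \cite{Seo}
used it to glue charts over a Whitney decomposition. Here a single greedy pass
over the points deals with all scales, and the gluing is done by taking maxima.

Second, it is Zolotov's observation that the distances to the points of an
$\SRA$-set serve as local coordinates unless the set can be enlarged
\cite[Lemma 8]{Z}. He also attaches to each point the largest scale of an
$\SRA$-set of a given size through it. Definition~\ref{Radii} and
Lemma~\ref{Grow} recast these ideas in a form that can be iterated inside $X$
without loss. Lemma~\ref{Ramsey} is a version of \cite[Theorem 6]{LOZ}, proved by
colouring pairs instead of triples. The only results that we use without proof
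are the theorems of Ramsey and Tychonoff.

\section{Proof of Theorem \ref{GlueThm}}

We write $B_\rho(p)$ for the open ball of radius $\rho$ around $p$. Subtracting
constants, we may assume that $\phi_p(p)=0$. The coordinates of $\phi_p$ are
denoted by $\phi_{p,1},\dots,\phi_{p,m}$.

\medskip
\textit{Step 1: centres and colours.}
Go through the points $x$ with $r(x)>0$ in order of non-increasing $r(x)$. Skip
$x$ if $d(x,p)\le r(p)/6$ for a centre $p$ chosen earlier. Otherwise declare $x$
a \emph{centre}, and give it a colour from $\{1,\dots,M\}$ that is not used by
any earlier centre within distance $8Kr(x)$ of $x$. The mutual distances of those
earlier centres lie in $[r(x)/6,\,16Kr(x)]$, so a colour is available by
\eqref{Pack}.

Let $p,p'$ be distinct centres of the same colour, with $p$ chosen first. Then
$r(p')\le r(p)\le r(p')+\frac12d(p,p')$ and $d(p,p')>8Kr(p')$, whence
$$d(p,p')-r(p)-r(p')\ge\tfrac12d(p,p')-2r(p')>2Kr(p').$$
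So any two distinct centres of the same colour satisfy
\begin{equation}\label{Far}
d(p,p')>r(p)+r(p')+2K\min\{r(p),r(p')\}.
\end{equation}

\medskip
\textit{Step 2: the map $F$.}
For a centre $p$ and $1\le i\le m$ put
$$g_{p,0}(z)=r(p)-d(z,p),\qquad
g_{p,i}(z)=\min\{g_{p,0}(z),\ r(p)/3+\phi_{p,i}(z)\}.$$
The coordinates of $F$ are the $1$-Lipschitz functions
$$F_{c,i}(z)=\max\big(\{0\}\cup\{g_{p,i}(z): p\text{ is a centre of colour }c\}\big),$$
where $1\le c\le M$ and $0\le i\le m$.

Each $g_{p,i}$ is nonpositive outside $B_{r(p)}(p)$, and by \eqref{Far} these
balls are disjoint for centres of one colour. If $d(z,p)\le r(p)/3$, then
$0\le r(p)/3+\phi_{p,i}(z)\le 2r(p)/3\le g_{p,0}(z)$. Therefore, for a centre $p$
of colour $c$ and $1\le i\le m$,
\begin{equation}\label{Chart}
F_{c,i}(z)=r(p)/3+\phi_{p,i}(z)\quad\text{whenever } d(z,p)\le r(p)/3.
\end{equation}

\medskip
\textit{Step 3: finding $p$.}
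Let $x,y$ be as in the statement. Then $r(x)>0$, so Step 1 gives a centre $p$,
possibly $x$ itself, with $r(p)\ge r(x)$ and $d(x,p)\le r(p)/6$. If $c$ is its
colour, then
$$F_{c,0}(y)\ge F_{c,0}(x)-r(p)/6\ge 2r(p)/3>0.$$
Hence some centre $p'$ of colour $c$ satisfies
\begin{equation}\label{Caught}
r(p')-d(y,p')\ge 2r(p)/3.
\end{equation}
In particular $r(p)\le2\min\{r(p),r(p')\}$, and
$$d(p,p')\le d(p,x)+d(x,y)+d(y,p')\le r(p)+Kr(p)+r(p').$$
By \eqref{Far} this forces $p'=p$. Now \eqref{Caught} says that
$d(y,p)\le r(p)/3$. Thus \eqref{Chart} applies to both $x$ and $y$, and gives
$\|\phi_p(x)-\phi_p(y)\|\le\|F(x)-F(y)\|$. \qed

\section{Proof of Theorem \ref{EmbThm}}

Inequality \eqref{SRA} is symmetric in $x,y$, and it holds trivially if two of
the three points coincide. In particular, every set with at most two points is an
$\SRA(\alpha)$-set.

\begin{definition}\label{Radii}
Let $X$ be a finite metric space. For nonempty $Q\subset X$ let
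$$U(Q)=\{z\in X\setminus Q:\ Q\cup\{z\}\text{ is an $\SRA(\alpha)$-set}\}.$$
For $m\ge1$ and $x\in X$ let
$$r_m(x)=\frac12\max_{|Q|=m}d\big(x,X\setminus U(Q)\big),$$
with $r_m=0$ if $|X|<m$.
\end{definition}

Thus $2r_m(x)$ is the largest radius of an open ball around $x$ that is contained
in some $U(Q)$ with $|Q|=m$. Being half of a maximum of distance functions, $r_m$
is $\frac12$-Lipschitz.

\begin{lemma}\label{Grow}
Let $X$ be finite, $|Q|=m$ and $B_{2\rho}(p)\subset U(Q)$. Suppose that
$d(x,p),d(y,p)\le\rho/3$, that $s=d(x,y)>0$, and that
$$|d(x,q)-d(y,q)|\le\alpha s/3\quad\text{for all }q\in Q.$$
Then $r_{m+1}(x)\ge\alpha s/6$.
\end{lemma}

\begin{proof}
Since $y\in U(Q)$, the set $Q\cup\{y\}$ has $m+1$ points. It is enough to show
that every $z\in B_{\alpha s/3}(x)$ belongs to $U(Q\cup\{y\})$. As $s\le2\rho/3$,
we have
$$d(z,p)<\rho\quad\text{and}\quad 2s/3\le d(y,z)\le4s/3<\rho.$$
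So $y$ and $z$ are distinct points of $U(Q)$. Both $Q\cup\{y\}$ and $Q\cup\{z\}$
are then $\SRA(\alpha)$-sets, and only the triangles $\{q,y,z\}$ with $q\in Q$
remain to be checked.

Since $q\notin U(Q)$, we have $d(q,p)\ge2\rho$, so $d(y,z)<\rho<d(y,q)$. This
gives \eqref{SRA} for the side $yz$. For the sides $qy$ and $qz$ it follows from
$$|d(q,y)-d(q,z)|\le|d(q,y)-d(q,x)|+d(x,z)\le 2\alpha s/3\le\alpha d(y,z).$$
\end{proof}

\begin{lemma}\label{Ramsey}
If $X$ is free of $k$-point $\SRA(\alpha)$-subspaces, then \eqref{Pack} holds
with $K=6/\alpha$ and $M=t^{tk}$.
\end{lemma}

\begin{proof}
Suppose that $M$ points have all their mutual distances in $[a,576a/\alpha]$.
Colour each pair $\{x,y\}$ of them by
$\lfloor\log_{1+\alpha}(d(x,y)/a)\rfloor\in\{0,\dots,t-1\}$. By Ramsey's theorem
with the usual bound (see \cite{GRS}), whenever the pairs of a $t^{tk}$-point set
are coloured in $t\ge2$ colours, some $k$-point subset has all its pairs of one
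colour. Let $x,y,z$ be distinct points of such a subset, labelled so that
$d(z,y)\le d(x,z)$. Then
$$d(x,y)\le(1+\alpha)d(z,y)\le d(x,z)+\alpha d(z,y).$$
So the subset is an $\SRA(\alpha)$-set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EmbThm}]
If $k\le2$, then $X$ has at most one point, so let $k\ge3$.

\medskip
\textit{Case A: $X$ is finite.}
For $1\le m\le k-2$ and each $p$ with $r_m(p)>0$, choose an $m$-point set
$Q_{m,p}$ with $B_{2r_m(p)}(p)\subset U(Q_{m,p})$. Let $F^m$ be the map given by
Theorem~\ref{GlueThm} for
$$r=r_m,\qquad\phi_p(z)=\big(d(z,q)\big)_{q\in Q_{m,p}},$$
with $K$ and $M$ as in Lemma~\ref{Ramsey}. The map
$$\Phi=(F^1,\dots,F^{k-2})$$
is $1$-Lipschitz. It has at most $k^2M=N$ coordinates, and we pad it with zeros.

Suppose that $s=d(x,y)>0$ and $\|\Phi(x)-\Phi(y)\|\le\alpha s/36$. We claim that
\begin{equation}\label{Climb}
r_m(x)\ge\alpha s/6\quad\text{for }m=1,\dots,k-1.
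\end{equation}
Since $U(\{y\})=X\setminus\{y\}$, we have $r_1(x)\ge s/2$. If \eqref{Climb} holds
for some $m\le k-2$, then $s\le Kr_m(x)$ and $\|F^m(x)-F^m(y)\|\le r_m(x)/6$. So
Theorem~\ref{GlueThm} yields a point $p$ with $d(x,p),d(y,p)\le r_m(p)/3$ and
$$|d(x,q)-d(y,q)|\le\alpha s/36\quad\text{for all }q\in Q_{m,p}.$$
Lemma~\ref{Grow}, with $\rho=r_m(p)$, now gives \eqref{Climb} for $m+1$.

But $X$ has no $k$-point $\SRA(\alpha)$-set. Hence $U(Q)$ is empty whenever
$|Q|=k-1$, and $r_{k-1}(x)=0$. This contradicts \eqref{Climb} and proves
\eqref{BiLip}.

\medskip
\textit{Case B: $X$ is infinite.}
Fix $o\in X$. The product $\prod_{x\in X}[-d(o,x),d(o,x)]^N$ is compact by
Tychonoff's theorem, and for each pair $x,y$ condition \eqref{BiLip} defines a
closed subset of it. Any finitely many of these subsets have a common point.
Indeed, apply Case A to the set formed by $o$ and the points involved, translate
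so that $\Phi(o)=0$, and put $\Phi=0$ elsewhere. Hence all of them have a common
point, which is the required map.

Finally, the Euclidean norm on $\R^N$ lies between $\|\cdot\|$ and
$\sqrt N\|\cdot\|$, which gives the bound on $D$.
\end{proof}

\section{Open problems}

Our dimension bound is exponential in $k$ because of Lemma~\ref{Ramsey}. We do
not know whether this is necessary.

\begin{question}
Fix $0<\alpha<1$. Does every space free of $k$-point $\SRA(\alpha)$-subspaces
embed into a Euclidean space with both dimension and distortion bounded by a
polynomial in $k$?
\end{question}

\end{document}
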